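\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[CM-fields with large plus class groups]{Class groups and class field towers of CM-fields with large plus class groups}
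\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11 R 29; Secondary 11 R 18, 11 R 37}

\begin{document}

\begin{abstract}
We strengthen the theorem of Morishima and Lemmermeyer on the
$2$-class group of the compositum of a CM-field $k$ with an unramified
extension of its real subfield $k^+$. For elementary abelian
$2$-extensions of degree $n$, their lower bound $n-1$ for the rank is
replaced by one of order $n\sqrt{\log n}$, and no ramified prime is
needed. We deduce that $k$ has infinite $2$-class field tower as soon
as the $2$-class rank of $k^+$ is at least $\max\{8,\log_2 (k:\Q)\}$.
For complex subfields of $\Q(\zeta_p)$ we show that rank $3$ suffices
and that rank $2$ does not.
\end{abstract}

\maketitle

This article takes up the results in Section 2 of \cite{L2}. We write
$\Cl_\ell(F)$ for the $\ell$-class group of a number field $F$.
Unless finite primes are mentioned, ``unramified'' includes the
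infinite primes. The narrow $2$-class field tower of $F$ is its maximal
$2$-extension unramified at all finite primes.

\section{Morishima's Bound}\label{S1}

Let $k$ be a CM-field with maximal real subfield $k^+$, let $K^+/k^+$
be cyclic and unramified of degree $n$, and put $K = kK^+$.
Extending a result of {\sc Morishima}, {\sc Lemmermeyer}
\cite[Theorem 1]{L2} proved that
\begin{equation}\label{EM}
   \rank \Cl_2(K) \ge n-1
\end{equation}
provided that a principal prime ideal $\fp$ of $k^+$ ramifies in $k$;
his Corollary 1 uses the same bound for abelian $K^+/k^+$. The proof
counts the $n$ primes above $\fp$ which ramify in $K/K^+$. The recent
lower bounds of {\sc Liu} \cite{Liu} and {\sc Martin} \cite{Ma} also
come from ramified primes. We will add a term of a different origin,
which can be much larger than $n$ and which is present even when no
finite prime ramifies in $K/k^+$.

For a finite group $G$ and a prime $\ell$, let $I$ be the augmentation
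ideal of $\F_\ell[G]$, and put
$$ b_j = \dim I^j/I^{j+1} \quad (j \ge 0), \qquad b_{-1} = 0. $$
We take $\ell = 2$ unless stated otherwise; for $G = (\Z/2\Z)^r$ we
then have $b_j = \binom rj$.

Let $F$ be a totally real field and $S$ a finite set of prime ideals
of $F$, and suppose that a ramified quadratic extension $k_\fp/F_\fp$
is given for each $\fp \in S$. Put
$$ V_S(F) = \{a \in F^\times : a \gg 0,\ (a) = \fa^2,\
   a \in N k_\fp^\times \text{ for all } \fp \in S\}/F^{\times 2},
   \qquad \beta = \dim V_S(F). $$
At an odd prime $\fp$ the last two conditions say that $a$ is a square
in $F_\fp$, so there the choice of $k_\fp$ does not matter. If
$F(\sqrt a\,)/F$ is unramified and split at $S$, then $a \in V_S(F)$.
Hence
\begin{equation}\label{Eb}
  \beta \ge \rank \Cl_2(F) \quad \text{if all primes in $S$ are principal.}
\end{equation}

\begin{thm}\label{T1}
Let $k$ be a CM-field, let $K^+/k^+$ be a totally real normal
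extension with finite Galois group $G$, and put $K = kK^+$. Let $S$ be
a set of $t \ge 0$ prime ideals of $k^+$ which ramify in $k$ but not
in $K^+$, let $T$ be the number of primes of $K^+$ above $S$, and
define $\beta = \dim V_S(k^+)$ using the completions of $k$. Then
$\rank \Cl_2(K) \ge T-1$, and for every $j \ge 0$ with $b_j \ne 0$
$$ \rank \Cl_2(K) \ \ge\ T + (\beta-1)b_j - b_{j-1} - b_{j+1}
                        - t(b_0 + \ldots + b_{j-1}). $$
\end{thm}

The first bound is genus theory and contains \eqref{EM}; the second
is the new one. It is a counterpart of the estimates that
{\sc Lackenby} \cite{La} obtained, by a filtration argument going back
to {\sc Golod} and {\sc Shafarevich}, for the homology of coverings of
$3$-manifolds. Those estimates need a group with about as many
relations as generators, whereas the Galois groups occurring here may
have an extra relation for each infinite prime. The point is that these
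relations do not affect modules on which complex conjugation acts
trivially.

Our tool is the formula of {\sc Greenberg} and {\sc Wiles}
\cite[Theorem 8.7.9]{NSW}. Let $M$ be a finite Galois module over $F$
killed by $\ell$, put $M^* = \Hom(M,\mu_\ell)$, and choose subgroups
$\cL_v \subseteq H^1(F_v,M)$, almost all of them equal to the group of
unramified classes. Let $s(M)$ be the dimension of the group of classes
in $H^1(F,M)$ lying in every $\cL_v$, and let $s^*(M)$ be the dimension
of the group of classes in $H^1(F,M^*)$ lying in every $\cL_v^\perp$.
Then, with $h^0 = \dim H^0$,
\begin{equation}\label{EW}
 s(M) - s^*(M) = h^0(F,M) - h^0(F,M^*)
      + \sum_v \big(\dim \cL_v - h^0(F_v,M)\big).
\end{equation}
A finite prime at which $\cL_v$ is the group of unramified classes
contributes $0$ to the sum.

\begin{prop}\label{P1}
Let $F$, $S$, $k_\fp$ and $\beta$ be as above, and put $t = \# S$. Let
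$F'/F$ be a totally real normal extension with finite group $G$,
unramified at $S$, with $T$ primes above $S$. Let $D$ be the dimension
of the group of quadratic characters of $F'$ which are unramified at
the finite primes not above $S$, and which become unramified over
$k_\fp F'_\fP$ whenever $\fP \mid \fp \in S$. Then $D \ge T$, and if
$b_j \ne 0$ then
\begin{equation}\label{ED}
 D \ \ge\ T + 1 + (\beta-1)b_j - b_{j-1} - b_{j+1} - t(b_0 + \ldots + b_{j-1}).
\end{equation}
For $F' = F$ we have $D = t + \beta$; in particular,
$\dim V_\emptyset(F)$ is the $2$-rank of the narrow class group of $F$.
\end{prop}

\begin{proof}
Put $A = \F_2[G]$. For a finite $A$-module $M$ we choose the following
local conditions. At a real prime we take $\cL_v = H^1(F_v,M)$. Complex
conjugation acts trivially on $M$, so $\dim \cL_v = \dim M = h^0(F_v,M)$.
At a finite prime outside $S$ we take the unramified classes. At
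$\fp \in S$ we take the classes which become unramified over $k_\fp$.
They form the group $H^1(\Z/2\Z \times \widehat\Z, M)$, with the first
factor acting trivially, and this group has dimension $2h^0(F_\fp,M)$.
Now \eqref{EW} reads
\begin{equation}\label{EW2}
 s(M) = s^*(M) + h^0(F,M) - \dim M/IM + \sum_{\fp \in S} h^0(F_\fp,M).
\end{equation}
Our local conditions are functorial in $M$, hence so are their
orthogonal complements. {\sc Shapiro}'s lemma gives $s(A) = D$, and
Kummer theory gives $s^*(\F_2) = \beta$. Taking $M = A$ and $M = \F_2$
in \eqref{EW2}, we obtain $D \ge T$ and the last assertion.

For \eqref{ED} take $M = I^j$. The dual of $I^j/I^{j+1}$ is a trivial
submodule of $M^*$ of dimension $b_j$, with quotient $(I^{j+1})^*$. The
kernel of the induced map on $H^1$ is a quotient of
$H^0(F,(I^{j+1})^*)$, which has dimension $b_{j+1}$. Therefore
$$ s^*(I^j) \ge \beta b_j - b_{j+1}. $$

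Let $P$ be the largest quotient of $G$ which is a $2$-group. Since $G$
acts unipotently on $A/I^j$, the ideal $I^j$ is the full preimage of
the corresponding ideal of $\F_2[P]$. The latter is nonzero because
$b_j \ne 0$, so it contains the norm element of $P$. Thus $I^j$
contains the norm element of $G$, and $h^0(F,I^j) = 1$. We also have
$h^0(F_\fp,I^j) \ge h^0(F_\fp,A) - \dim A/I^j$. Inserting all this in
\eqref{EW2} we get
$$ s(I^j) \ge \beta b_j - b_{j+1} + 1 - b_j + T - t(b_0 + \ldots + b_{j-1}). $$

Finally, the kernel of $H^1(F,I^j) \lra H^1(F,A)$ is a quotient of
$(A/I^j)^G$. By a theorem of {\sc Jennings} \cite{Jen}, the radical
series and the socle series of $\F_2[P]$ coincide, so this group has
dimension $b_{j-1}$. Hence $s(A) \ge s(I^j) - b_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $F = k^+$ and $F' = K^+$. The characters counted by $D$ restrict
to unramified characters of $K$, and the kernel of the restriction has
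order at most $2$. Thus $\rank \Cl_2(K) \ge D-1$.
\end{proof}

Below we will use the standard estimates
\begin{equation}\label{EB}
 \binom{r}{\lfloor r/2 \rfloor} \ge \frac{2^r}{\sqrt{2r+2}}, \qquad
 \binom{r}{\lfloor r/2 \rfloor} \sim 2^r \sqrt{\frac{2}{\pi r}}.
\end{equation}

\begin{cor}\label{C1}
Let $k$ be any CM-field, let $K^+/k^+$ be unramified with Galois group
$(\Z/2\Z)^r$, and put $n = 2^r$ and $j = \lfloor r/2 \rfloor$. Then
$$ \rank \Cl_2(kK^+) \ \ge\ (r-1)\binom rj - \binom r{j-1} - \binom r{j+1}. $$
The right hand side exceeds $n$ for $r \ge 6$, and it is asymptotic to
$n\sqrt{(2/\pi)\log_2 n}$.
\end{cor}

\begin{proof}
Use Theorem \ref{T1} with $S = \emptyset$, and \eqref{Eb}. For
$r = 6, 7$ the bound equals $70$ and $154$. In general it is at least
$(r-3)\binom rj$, and \eqref{EB} applies.
\end{proof}

\noindent{\bf Example.} If a principal prime ideal does ramify in
$k/k^+$, we may also take $t = 1$ and $T = n$. For $G = (\Z/2\Z)^4$ and
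$(\Z/2\Z)^5$, the choice $j = 2$ improves the bounds $15$ and $31$ in
\eqref{EM} to $21$ and $51$. For cyclic $G$, the choice $j = 0$
improves \eqref{EM} by $\rank \Cl_2(k^+) - b_1$, where $b_1 \le 1$.

\begin{rem}
Any gain over \eqref{EM} has to depend on more than $n$. Indeed, if
$K^+$ has odd narrow class number and $\fp$ is the only finite prime
ramified in $k/k^+$, the ambiguous class number formula gives equality
in \eqref{EM}. We do not know whether the order $n\sqrt{\log n}$ in
Corollary \ref{C1} is best possible.
\end{rem}

For odd primes the same argument applies to the minus part.

\begin{thm}\label{T2}
Let $\ell$ be an odd prime, $k$ a CM-field, and $K^+/k^+$ a finite
normal $\ell$-extension with group $G$. Put $\rho = \rank \Cl_\ell^-(k)$,
and let $\delta = 1$ if $\zeta_\ell \in k$ and $\delta = 0$ otherwise.
Then, with $b_j$ defined by $\F_\ell[G]$, we have
$$ \rank \Cl_\ell^-(kK^+) \ge \rho b_j - \delta b_{j+1}
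   \quad \text{for all } j \ge 0. $$
\end{thm}

\begin{proof}
Let $\chi$ be the quadratic character of $k/k^+$. For an
$\F_\ell[G]$-module $M$ put $M_\chi = M \otimes \chi$, and impose the
unramified condition at all finite primes. At the real primes, $H^0$
and $H^1$ of $M_\chi$ vanish. Moreover $h^0(k^+,M_\chi) = 0$ and
$h^0(k^+,M_\chi^*) = \delta \dim M/IM$. So \eqref{EW} becomes
$s(M_\chi) = s^*(M_\chi) - \delta \dim M/IM$.
For $M = \F_\ell$ we have $s = \rho$, hence $s^* = \rho + \delta$. As
in the proof of Prop.~\ref{P1} this gives
$s^*(I^j_\chi) \ge (\rho+\delta)b_j - \delta b_{j+1}$, and so
$s(I^j_\chi) \ge \rho b_j - \delta b_{j+1}$. The inclusion
$I^j_\chi \subseteq \F_\ell[G]_\chi$ is injective on $H^1$, and
$s(\F_\ell[G]_\chi)$ is the rank in question.
\end{proof}

\section{Infinite Class Field Towers}\label{S2}

By {\sc Golod} and {\sc Shafarevich}, a CM-field of degree $2d$ has
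infinite $\ell$-class field tower if its $\ell$-class rank is at least
$2+2\sqrt{d+1}$; see {\sc Kisilevsky} and {\sc Labute} \cite{KL} for a
refinement using complex conjugation. {\sc Martinet} \cite{Mar},
{\sc Schoof} \cite{Sh} and {\sc Lemmermeyer} \cite{L2} apply this
criterion after passing to an extension in which ramified primes
split. With the bounds of Section \ref{S1} no such primes are needed,
and a rank of the order of $\log d$ in the plus part turns out to be
enough.

\begin{prop}\label{P2}
In the situation of Prop.~\ref{P1}, assume that the primes in $S$ are
odd. Let $\Omega$ be the maximal $2$-extension of $F'$ which is
unramified at the finite primes not above $S$ and has ramification
indices $\le 2$ above $S$. If $D \ge 2 + 2\sqrt{(F':\Q) + T}$, then
$\Omega/F'$ is infinite.
\end{prop}

\begin{proof}
Put $m = (F':\Q)$. The Galois group of the maximal $2$-extension of $F'$
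unramified outside $S$ and $\infty$ has generator rank $D$. By the
theorem of {\sc Shafarevich} and {\sc Koch} \cite[Section 10.7]{NSW},
its relation rank is at most $D + m - 1$. We get $\Gal(\Omega/F')$ by
killing the squares of $T$ generators of inertia groups, so this group
has generator rank $D$ and at most $D + m + T - 1 \le D^2/4$ relations.
A nontrivial finite $2$-group with generator rank $D$ needs more than
$D^2/4$ relations \cite[Section 3.9]{NSW}.
\end{proof}

\begin{thm}\label{T3}
Let $F$ be a totally real field of degree $d$.
\begin{enumerate}
\item If $\rank \Cl_2(F) \ge \max\{8, 1+\log_2 d\}$, then the narrow
  $2$-class field tower of $F$ is infinite. In particular, every totally
  complex number field containing $F$ has infinite $2$-class field tower.
\item Let $\ell$ be an odd prime, and let $k$ be a CM-field with
  $k^+ = F$ such that $\ell \mid h^-(k)$ or $\zeta_\ell \in k$. If
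  $r = \rank \Cl_\ell(F) \ge 3$ and $\ell^{r-2} \ge 16r^2d$, then $k$
  has infinite $\ell$-class field tower.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $r = \rank \Cl_2(F)$, let $F'/F$ be unramified with group
$(\Z/2\Z)^r$, and take $S = \emptyset$. Since $(F':\Q) \le 2^{2r-1}$,
it suffices by Prop.~\ref{P2} to show that $D \ge 2 + 2^r\sqrt2$. Use
\eqref{ED} with $\beta \ge r$ and $j = \lfloor r/2 \rfloor$. For
$r = 8$ and $r = 9$ we find $D \ge 379$ and $D \ge 799$, which is
enough. For $r \ge 10$, \eqref{EB} gives
$D > (r-3)b_j > 1.49 \cdot 2^r$, which is enough as well.

(2) Let $K^+/F$ be unramified with group $(\Z/\ell\Z)^r$. In the
notation of Theorem \ref{T2} we have $\rho - \delta \ge 1$. For
$\delta = 0$ this is our hypothesis, and for $\delta = 1$ it follows
from the reflection inequality $\rho \ge r-1$ \cite[Theorem 10.11]{Wa}.
Exactly $r(\ell-1)+1$ of the $b_j$ are nonzero, and their sum is
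$\ell^r$. Choosing the largest one we get
$$ \rank \Cl_\ell(kK^+) \ge \ell^{r-1}/r \ge 4\sqrt{\ell^r d}
   \ge 2 + 2\sqrt{\ell^r d + 1}, $$
and the classical criterion applies to $kK^+$.
\end{proof}

In the presence of a Galois action, the degree can be eliminated
altogether.

\begin{cor}
An abelian field of odd degree whose $2$-class rank is at least $14$
has infinite narrow $2$-class field tower.
\end{cor}

\begin{proof}
Let $r$ be the rank, and let $F$ be the subfield fixed by the kernel of
the Galois action on the class group modulo squares. Since the degree
is odd, $F$ also has $2$-class rank $r$. Its Galois group embeds in a
product $\prod \F_{2^{r_i}}^\times$ with $\sum r_i = r$, so $d < 2^r$.
As above we find $D \ge (r-3)b_j + 1$, and for $r \ge 14$ we have
$(r-3)b_j > 2^{r+1}$ by \eqref{EB}. Now use Prop.~\ref{P2}.
\end{proof}

\section{Even Plus Class Numbers}\label{S3}

From now on $q$ is a power of an odd prime $p$, and $k$ is a complex
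subfield of $\Q(\zeta_q)$. In \cite{L2} it is observed that the field
of degree $10$ and conductor $3931$ has infinite $2$-class field tower,
because its real subfield has $2$-class number $2^8$. We will see that
all but three isomorphism types of $\Cl_2(k^+)$ force an infinite
tower, whatever the degree of $k$.

\begin{thm}\label{T4}
If $k$ has finite $2$-class field tower, then $\Cl_2(k^+)$ is trivial
or of type $(2,2)$ or $(4,4)$. In particular, the tower is infinite if
$\rank \Cl_2(k^+) \ge 3$ or if $32 \mid h(k^+)$.
\end{thm}

We first collect some facts. Let $F \subseteq k^+$ have degree $d$, and
let $\fp$ be its prime above $p$. It is principal, it is totally
ramified in $k$, and no other finite prime ramifies in $k/F$. By genus
theory, the coinvariants of $\Cl(k^+)$ under $\Gal(k^+/F)$ are therefore
isomorphic to $\Cl(F)$, and those of $\Cl(k)$ under $\Gal(k/F)$ are
isomorphic to the narrow class group of $F$.

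Take $S = \{\fp\}$, and let $F'/F$ be an unramified normal solvable
extension of degree $n$ in which $\fp$ splits completely (this is
automatic for abelian $F'/F$). The field $\Omega$ of Prop.~\ref{P2} is
normal over $F$. Since $(k:F)$ is even, {\sc Abhyankar}'s lemma shows
that $\Omega k/k$ is unramified. So $k$ has infinite class field tower if
\begin{equation}\label{EC}
   D \ge 2 + 2\sqrt{n(d+1)},
\end{equation}
and even infinite $2$-class field tower if in addition $n$ is a power
of $2$. As $D \ge T = n$, condition \eqref{EC} holds whenever
\begin{equation}\label{EC2}
   n \ge 4d + 8.
\end{equation}
Up to the additive constant, \eqref{EC2} is what one gets from \eqref{EM}.

One case of Theorem \ref{T4} will need a central extension. We put
$\OO = \Z_2[\zeta_3]$; an automorphism of order $3$ without nonzero
fixed points makes a finite abelian $2$-group into an $\OO$-module.

\begin{prop}\label{P3}
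Let $F \subseteq k^+$ be sextic, with Galois group generated by $\gamma$
of order $3$ and $\sigma$ of order $2$. Assume that
$Y = \Cl(F)/\Cl(F)^2$ is isomorphic to $\F_4^2$, where $\gamma$ acts
as $\zeta_3$ and $\sigma$ exchanges the coordinates. Then $F$ has an
unramified normal extension of degree $32$ in which $\fp$ splits
completely.
\end{prop}

\begin{proof}
Let $F'/F$ be the unramified extension with group $Y$, and let
$\Gamma' \subset \Gamma$ be the Galois groups of the narrow $2$-class
field tower of $F$ over $F'$ and $F$. The sequence
$$ H^1(\Gamma',\F_2)^Y \lra H^2(Y,\F_2) \lra H^2(\Gamma,\F_2) $$
is exact and $\Gal(F/\Q)$-equivariant. Its middle term is the space of
quadratic forms on $Y$. The subspace $U$ fixed by $\gamma$ consists of
the forms $ax\bar x + by\bar y + \operatorname{Tr}(cx\bar y)$ with
$a, b \in \F_2$ and $c \in \F_4$. Since $\sigma$ sends $(a,b,c)$ to
$(b,a,\bar c)$, we have $\dim (1+\sigma)U = 2$.

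The image of $U$ in $H^2(\Gamma,\F_2)$ is locally trivial at the real
primes, because $F'$ is totally real. The classes with this property
embed naturally in the dual of $V_\emptyset(F)$
\cite[Section 10.7]{NSW}. An element of $V_\emptyset(F)$ fixed by
$\gamma$ equals its norm to $\Q(\sqrt p\,)$, and this norm lies in
$V_\emptyset(\Q(\sqrt p\,))$, which is trivial since $\Q(\sqrt p\,)$
has odd narrow class number. As $\gamma$ has odd order, it follows that
$U$ maps to $0$, and that the $\gamma$-invariant part $H$ of
$H^1(\Gamma',\F_2)^Y$ maps onto $U$. Thus $\dim (1+\sigma)H \ge 2$.

The elements of $(1+\sigma)H$ are quadratic characters of $F'$ which
are unramified at the finite primes and invariant under $\Gal(F'/\Q)$.
They are trivial on each prime $\fP \mid p$, since $\sigma$ has a lift
fixing $\fP$. Each of them behaves in the same way at all real primes,
so being unramified at $\infty$ is a single linear condition. A nonzero
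character satisfying it defines the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $X = \Cl_2(k^+)$, and assume that $X$ is not one of the three
groups listed. Let $Y$ be a simple quotient of the Galois module $X$.
The cyclic group $\Gal(k^+/\Q)$ acts on $Y$ through a quotient
$\Delta = \Gal(F/\Q)$ of odd order $d$, and $Y$ is a quotient of
$\Cl(F)$; in particular $d > 1$. We have $Y \simeq \F_{2^r}$, where $r$
is the order of $2$ modulo $d$, and a generator of $\Delta$ acts as a
primitive $d$-th root of unity. Let $F'/F$ be the unramified extension
with group $Y$, and put $n = 2^r$.

\smallskip
i) {\em Assume that $-1$ is not a power of $2$ modulo $d$.} Then
$r \ge 3$, and $Y$ is not isomorphic to its dual $Y^\vee$. We claim
that $\beta \ge 2r$; this is the usual reflection argument (compare
{\sc Oriat} \cite{Or}). The Kummer generators of $F'/F$ give a copy of
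$Y^\vee$ in $V_\emptyset(F)$. On the other hand, the group
$\Sigma = \{a \in F^\times : (a) = \fa^2\}/F^{\times 2}$ is an extension
of the $2$-torsion of $\Cl(F)$, in which $Y$ occurs, by the units modulo
squares. As $d$ is odd, the latter module is isomorphic to
$\F_2[\Delta]$. Now $V_\emptyset(F)$ is the kernel of the signature map
$\Sigma \lra \F_2[\Delta]$, so by semisimplicity $Y$ also occurs in
$V_\emptyset(F)$. The submodule $V_S(F)$ has index at most $2$, so it
contains both $Y$ and $Y^\vee$, and the claim follows.

Since $d + 1 \le n$, it is enough to show that $D \ge 2n+2$. For
$r = 3$, \eqref{ED} with $j = 1$ gives $D \ge 19$. For $r \ge 4$ take
$j = \lfloor r/2 \rfloor$. Then $b_0 + \ldots + b_{j-1} \le n/2$, and
$(2r-3)b_j > 3n/2$ by \eqref{EB}. Hence
$D \ge n/2 + 1 + (2r-3)b_j > 2n+1$.

\smallskip
ii) {\em Assume that $-1$ is a power of $2$ modulo $d$, and that
$d > 3$.} Then $r \ge 4$ is even and $d \mid 2^{r/2}+1$. For $r \ge 6$
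this implies \eqref{EC2}. For $r = 4$ we have $d = 5$ and $\beta \ge 4$,
and \eqref{ED} with $j = 2$ gives $D \ge 22 > 2 + 2\sqrt{96}$, which
is \eqref{EC}.

\smallskip
iii) {\em Assume that $d = 3$ for every simple quotient of $X$.}
Decomposing $X$ under the odd part of $\Gal(k^+/\Q)$, we see that $X$
is a module over $\OO[\sigma]$, where $\sigma$ generates the $2$-part
of this group. The cubic subfield $F$ has $2$-class group
$X/(\sigma-1)X$, whose rank is even. If this rank is at least $4$, take
an unramified extension of $F$ with group $(\Z/2\Z)^4$; then $D \ge 22$
as in ii), and \eqref{EC} holds.

Otherwise $X$ is cyclic over $\OO[\sigma]$ by {\sc Nakayama}'s lemma, so
$X/2X \simeq \F_4[\sigma]/(\sigma-1)^\lambda$, where
$\rank X = 2\lambda$. If $\lambda \ge 2$, then $k^+$ has a sextic
subfield to which Prop.~\ref{P3} applies, and \eqref{EC2} holds with
$n = 32$ and $d = 6$. If $\lambda = 1$, then $X \simeq \OO/2^a\OO$, and
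$a \ge 3$ by assumption. Here $\sigma$ acts as an element of $1 + 2\OO$,
so $\sigma^4$ acts trivially on $X/8X$. This group of order $64$ is
therefore a quotient of the class group of a subfield of degree
$d \le 12$, and again \eqref{EC2} holds.
\end{proof}

For the odd part of the plus class number, \eqref{EC2} by itself gives
a criterion that is independent of the degree.

\begin{cor}
If $k$ has finite class field tower, then $h(k^+)$ is $1$, $4$ or $16$
times an odd number with at most two distinct prime factors.
\end{cor}

\begin{proof}
The statement about the $2$-part is Theorem \ref{T4}. Suppose that
$\Cl(k^+)$ has simple quotients of pairwise coprime odd orders
$n_1, n_2, n_3$. Their sum has order $n = n_1n_2n_3$, and it comes from
a subfield whose degree $d$ divides the least common multiple of the
even numbers $n_i - 1$. Thus $4d \le \prod (n_i-1) \le n-8$, and
\eqref{EC2} holds.
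\end{proof}

\noindent{\bf Example.}
a) The tables of {\sc Schoof} \cite{Sh2} show that the fields of degree
$7$ with conductors $491$ and $827$ have even class number. Their
$2$-class rank is then at least $3$, so $\Q(\zeta_{491})$ and
$\Q(\zeta_{827})$ have infinite $2$-class field tower.

b) The same is true for $\Q(\zeta_{349})$. The smallest prime conductor
for which we have found an infinite class field tower in the literature
is $877$ \cite{Sh}. Let $k$ and $F$ be the subfields of degree $12$ and
$3$. We have $h(F) = 4$ and $h(k^+) = 16$ \cite{Mak}, and
$16 \mid h^-(k)$ \cite{LM}. The roots of $x^3 - 17x^2 - 20x - 1$ are
units of $F$ with mixed signature, so $F$ has narrow class number $4$.

Put $Z = \Cl_2(k)$ and $\Gal(k/F) = \la \sigma \ra$. Then
$Z/(\sigma-1)Z \simeq \OO/2\OO$, so $Z$ is cyclic over $\OO[\sigma]$.
The cyclic $\OO[i]$-module $Z/(\sigma^2+1)Z$ has order at least $16$,
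hence rank $4$. So the narrow $2$-class group $Z/(\sigma^2-1)Z$ of $k^+$
has rank $4$ too. It is therefore the quotient of
$\OO[\sigma]/(\sigma^2-1)$ by an ideal contained in $(2)$. This ideal
has image $2\OO$ modulo $\sigma - 1$, so it equals $(2)$. Thus
$\Cl(k^+) \simeq (\Z/2\Z)^4$, and Theorem \ref{T4} applies.

\section{A Finite Tower}

Theorem \ref{T4} might suggest that the $2$-class field tower of $k$ is
infinite whenever $h(k^+)$ is even. This is false, so the bound $3$ for
the rank is best possible. We have not been able to decide whether the
type $(4,4)$ really occurs in Theorem \ref{T4}.

\begin{thm}\label{T5}
The sextic subfield $k$ of $\Q(\zeta_{547})$ has finite $2$-class field
tower, although $\Cl(k^+)$ is of type $(2,2)$.
\end{thm}

Put $F = k^+$, so that $k = F(\sqrt{-547}\,)$. From the tables in
\cite{Gr} we take only the fact that $h(F) = 4$. Let $F'$ be the Hilbert
class field of $F$, and put $K = kF'$. We will use the theorem of
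{\sc Taussky} \cite{Ta} that a nonabelian finite $2$-group with
abelianization $(2,2)$ is dihedral, semidihedral or generalized
quaternion. Such a group has a cyclic subgroup of index $2$, and this
subgroup is unique except in the quaternion group $Q_8$.

\begin{prop}\label{P4}
The narrow $2$-class field tower $F''$ of $F$ is totally complex, and
$\Gal(F''/F) \simeq Q_8$. Moreover, $\rank \Cl_2(K) = 3$ and
$\rank \Cl_2(k) = 2$.
\end{prop}

\begin{proof}
The polynomial $g(x) = x^4 - 21x^2 - 3x + 100$ has discriminant $547^2$
and four real irrational roots $\eta_i \in (-4,4)$. The number
$y = (\eta_1+\eta_2)^2$ is a root of the irreducible resolvent
$R(x) = x^3 - 42x^2 + 41x - 9$. Thus $g$ has Galois group $A_4$, we have
$F = \Q(y)$, and the splitting field of $g$ is $F'$.

Since $R(x) \equiv x^3 - x \bmod 3$ and $R(0) = R(1) = -9$, we have
$(y) = \fr^2$ and $(y-1) = \fr'^2$ for conjugate primes $\fr, \fr'$
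above $3$. The other two roots of $R$ are $\equiv 1$ and $-1 \bmod \fr$,
so $y/9 \equiv -1 \bmod \fr$. Hence $\fr$ is inert in
$F_1 = F(\sqrt y\,) \subset F'$. Two roots of $R$ lie in $(0,1)$ and the
third is $> 1$, so $y - 1$ divided by a suitable conjugate of $y$ is a
unit of mixed signature. Its conjugates and $-1$ yield all signatures,
and the narrow class group of $F$ is of type $(2,2)$.

Let $\eta$ be a root of $g$. Then $\alpha = \eta^2 - 16$ is totally
negative of norm $g(4)g(-4) = 2^8$. Since
$g \equiv x(x^3+x+1) \bmod 2$, we have $(2) = \fq\fQ$ in $\Q(\eta)$, with
primes of degree $1$ and $3$, and $(\alpha) = \fq^8$. At $\fQ$ the number
$\eta$ is a unit, so $\alpha$ is a local square. Its norm being a square,
$\alpha$ is a local square at $\fq$ too. Therefore $F'(\sqrt\alpha\,)/F'$
is totally complex and unramified at the finite primes.

It follows that $\Gal(F''/F)$ is nonabelian with abelianization $(2,2)$.
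Its three maximal subgroups are permuted transitively by $\Gal(F/\Q)$,
so it is $Q_8$, and $F'' = F'(\sqrt\alpha\,)$. In particular, $F'$ has
odd class number and narrow $2$-class number $2$. Thus
$V_\emptyset(F')$ has order $2$ and is represented by totally positive
units.

Modulo $547$, the polynomial $g$ has the triple root $-3/28$, whose
square is $\equiv 7/2$. So $\alpha \equiv -25/2$ at some prime of $F'$
above $547$. This is a quadratic residue since $547 \equiv 3 \bmod 8$,
and so $\fp$ splits completely in $F''$. On the other hand,
$-\alpha \in V_\emptyset(F')$ is a nonresidue there. Hence the only
units of $F'$ which are norms from $K$ are the squares. As $4$ finite
and $12$ infinite primes ramify in $K/F'$, the ambiguous class number
formula gives $\rank \Cl_2(K) = 4 + 12 - 1 - 12 = 3$.

Now put $Z = \Cl_2(k)$, and let $J$ be complex conjugation. We have
$Z/(1-J)Z \simeq \F_4$, so $Z$ is cyclic over $\OO[J]$, and $Z/2Z$ is
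isomorphic to $\F_4$ or to $\F_4[J]$. Assume the latter. Then the
character of $kF_1/k$ has the form $\theta + J\theta$ for an unramified
quadratic character $\theta$ of $k$. The field defined by $\theta$ and
$J\theta$ is dihedral of degree $8$ over $F$. Its inertia groups at $\fp$
are generated by noncentral involutions fixing $F_1$. So this field
equals $F_1(\sqrt v,\sqrt{v'}\,)$, where $v, v' \in F_1$ are conjugate
over $F$ and $vv' \in -547F_1^{\times 2}$. Consequently
$(v) = \fP\fa^2$ for one of the two primes $\fP$ of $F_1$ above $\fp$,
and $v$ is negative at exactly three real primes of $F_1$.

Let $\psi$ be a faithful character of the cyclic group $\Gal(F''/F_1)$
of order $4$. We have $\psi(\fP) = 1$, and $\psi$ takes the value $-1$
on each complex conjugation. {\sc Artin}'s reciprocity law, applied to
$v$, gives $\psi^2(\fa) = -1$. Thus the Artin symbol of $N_{F_1/F}\fa$
in $\Gal(F'/F)$ is nontrivial and fixes $F_1$. But $vv'$ lies in
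$-547F^{\times 2}$ or in $-547yF^{\times 2}$, so $N_{F_1/F}\fa$ is
principal or in the class of $\fr$. In the first case the symbol is
trivial, and in the second it does not fix $F_1$. This contradiction
shows that $\rank Z = 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\Omega$ be the $2$-class field tower of $k$, and suppose that
$\Gamma = \Gal(\Omega/k)$ is infinite. Every open subgroup of $\Gamma$
has finite abelianization. By Prop.~\ref{P4}, $\Gamma$ has two
generators, its Frattini subgroup $\Gal(\Omega/K)$ has three, and
$\Gal(kF''/k) \simeq Q_8$ is a quotient of $\Gamma$. The abelianization
is $Z \simeq \OO/2^a\OO$, and $(1-J)Z = 2Z$. Here $a \ge 2$, since
otherwise $\Gamma$ would have a procyclic subgroup of index $2$. An
inertia group at $547$ in $\Gal(\Omega/\Q)$ is generated by commuting
elements $\tau$ and $\gamma$ of order $2$ and $3$; they act on $\Gamma$
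by conjugation.

Let $\Gamma_i$ be the Zassenhaus filtration, put
$L_i = \Gamma_i/\Gamma_{i+1}$, and let $L = \bigoplus L_i$ be the
associated restricted Lie algebra (see \cite[Chapters 11, 12]{DDMS}).
It is generated by a basis $x, y$ of $L_1$, and $\tau$ acts trivially on
it. Put $z = [x,y]$. The quotients $(\Z/4\Z)^2$ and $Q_8$ of $\Gamma$
show that $x^2, y^2, z$ form a basis of $L_2$. We have
$L_2 = \la z \ra \oplus W$, where $\gamma$ fixes $z$ and acts irreducibly
on $W$, and $W$ is the kernel of the map from $L_2$ to the centre of
$Q_8$. The group $\Gamma_2/\Gamma_4$ is elementary abelian and has at
most three generators, so $L_3 = 0$. Hence $x^2$, $y^2$ and $z$ are
central in $L$. It follows that $L_i = 0$ unless $i$ is a power of $2$,
and that squaring is a linear surjection $L_{2^i} \lra L_{2^{i+1}}$ for
$i \ge 1$. Let $m \le 3$ be the dimension of $L_{2^i}$ for large $i$.

By a theorem of {\sc Lazard} \cite[Theorem 11.4]{DDMS}, the vanishing of
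some $L_i$ implies that $\Gamma$ is $2$-adic analytic. The subgroup
$\Gamma_{2^i}$ is generated by $2^{i-1}$-th powers and has index
$O(2^{mi})$, so $\dim \Gamma \le m$. The Lie algebra $\fg$ of $\Gamma$
is nonzero and perfect. Hence $m = 3$, and $\fg$ is a form of
$\mathfrak{sl}_2$. In particular, the squaring maps above are bijective,
and $z^2 \ne 0$.

Since $\gamma$ has odd order, $z$ has a lift $w \in \Gamma_2$ fixed by
$\gamma$. The fixed space of $\gamma$ in $L$ is spanned by the $z^{2^i}$,
so its fixed group in $\Gamma$ is the group $C \simeq \Z_2$ generated by
$w$. Over $\overline{\Q}_2$, the automorphism $\gamma$ of $\fg$ thus has
a standard basis $h, e, f$ of eigenvectors with eigenvalues
$1, \zeta_3, \zeta_3^2$, where $h$ spans the Lie algebra of $C$. Now
$\tau$ preserves the three eigenlines and the relation $[h,e] = 2e$, so
it fixes $h$. As $\tau$ normalizes $C$, we get $w^\tau = w$.

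Finally, let $c \in \Gal(\Omega/F)$ be a complex conjugation, and write
$c = \tau u$. Both $c$ and $\tau$ are nontrivial on $k$ and trivial on
$F'$, and only $\tau$ is trivial on $F''$. So $u \in \Gamma_2$, and its
image in $L_2$ lies in $z + W$. Conjugating $c$ by $g \in \Gamma$ changes
this image by that of $(g^\tau)^{-1}g$. The map
$g \mapsto (g^\tau)^{-1}g$ induces a $\gamma$-homomorphism
$L_1 \lra L_2$. It is nonzero because $(1-J)Z = 2Z \ne 4Z$, so its image
is $W$. We may therefore assume that $u \in w\Gamma_3 = w\Gamma_4$. But
then
$$ 1 = c^2 = u^\tau u \equiv w^\tau w = w^2 \bmod \Gamma_5, $$
which contradicts $z^2 \ne 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A. Mann, D. Segal,
{\em Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{Gr} M.-N. Gras, {\em M\'ethodes et algorithmes pour le calcul
num\'erique du nombre de classes et des unit\'es des extensions cubiques
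cycliques de $\Q$}, J. Reine Angew. Math. {\bf 277} (1975), 89--116.

\bibitem{Jen} S.~A. Jennings, {\em The structure of the group ring of a
$p$-group over a modular field}, Trans. Amer. Math. Soc. {\bf 50} (1941),
175--185.

\bibitem{KL} H. Kisilevsky, J. Labute, {\em On a sufficient condition for
the $p$-class tower of a CM-field to be infinite}, Th\'eorie des nombres
(Qu\'ebec, 1987), de Gruyter, 1989, 556--560.

\bibitem{La} M. Lackenby, {\em New lower bounds on subgroup growth and
homology growth}, Proc. London Math. Soc. {\bf 98} (2009), 271--297.

\bibitem{LM} D.~H. Lehmer, J.~M. Masley, {\em Table of the cyclotomic
class numbers $h^*(p)$ and their factors for $200<p<521$}, Math. Comp.
{\bf 32} (1978), 577--582.

\bibitem{L2} F. Lemmermeyer, {\em Ideal class groups of cyclotomic number
fields II}, Acta Arith. {\bf 84} (1998), 59--70; arXiv:1202.5778.

\bibitem{Liu} Y. Liu, {\em On the $p$-rank of class groups of
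$p$-extensions}, arXiv:2212.09888.

\bibitem{Mak} S. M\"aki, {\em The determination of units in real cyclic
sextic fields}, Lecture Notes in Math. {\bf 797}, Springer, 1980.

\bibitem{Ma} D.~E. Martin, {\em Lower bounds on the $\ell$-rank of ideal
class groups}, arXiv:2501.09865.

\bibitem{Mar} J. Martinet, {\em Tours de corps de classes et estimations
de discriminants}, Invent. Math. {\bf 44} (1978), 65--73.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, {\em Cohomology of
number fields}, 2nd ed., Springer, 2008.

\bibitem{Or} B. Oriat, {\em Relation entre les $2$-groupes des classes
d'id\'eaux au sens ordinaire et restreint de certains corps de nombres},
Bull. Soc. Math. France {\bf 104} (1976), 301--307.

\bibitem{Sh} R. Schoof, {\em Infinite class field towers of quadratic
fields}, J. Reine Angew. Math. {\bf 372} (1986), 209--220.

\bibitem{Sh2} R. Schoof, {\em Class numbers of real cyclotomic fields of
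prime conductor}, Math. Comp. {\bf 72} (2003), 913--937.

\bibitem{Ta} O. Taussky, {\em A remark on the class field tower},
J. London Math. Soc. {\bf 12} (1937), 82--85.

\bibitem{Wa} L.~C. Washington, {\em Introduction to cyclotomic fields},
2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
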